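\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rsep}{\mathcal{R}_{\mathrm{sep}}}
\newcommand{\Gch}{G_{\mathrm{ch}}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\EP}{\mathsf{N}}

\begin{document}

\title{Source-Channel Secrecy over General Wiretap Channels:\\ When Separation Is Optimal and What It Can Cost}
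\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Shannon cipher system with a noisy wiretap channel, secrecy can be measured by the size of the list that a wiretapper needs in order to reproduce the source within a target distortion. Yu, Li and Li found the admissible region for lossless communication and for degraded channels, and showed that separate source and channel coding can be suboptimal otherwise. This paper treats arbitrary wiretap channels. For a Gaussian source and every discrete memoryless wiretap channel, we determine the region exactly when the legitimate user operates at the Shannon limit: separation is optimal there. At every other operating point, separation is within half a bit of the optimal list rate and a factor of two of the legitimate distortion, whatever the channel and the bandwidth. This follows from an explicit outer bound that depends on the channel only through its rate-equivocation function. We prove that it is the best bound of this kind. It is attained by channels with memory, and attained to within $0.27$ bit by memoryless channels. For finite sources we give a new single-letter outer bound, a constant gap under squared error, and a necessary and sufficient condition on the channel for separation to be optimal for all sources. For binary-input channels this condition is degradedness.
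\end{abstract}

\section{Introduction}

When the key of a Shannon cipher system \cite{Shannon} is too short for perfect secrecy, one needs a measure of what remains hidden. Wyner \cite{Wyner} and Csisz\'ar and K\"orner \cite{CK} used equivocation, and Yamamoto \cite{Yamamoto} used the distortion of the wiretapper. Schieler and Cuff \cite{SC} proposed a more demanding measure. The wiretapper outputs an exponentially long list of reconstructions and is charged only for the best one. They solved the resulting problem for a noiseless channel.

Yu, Li and Li \cite{YLL} carried this measure over to noisy wiretap channels. Their inner bound by separate coding and their outer bound have the same form. The first involves the rate-equivocation function $\Gamma_1$ of \cite{CK}, and the second a larger function $\Gamma_2$. The two functions agree for degraded channels. For other channels the bounds differ by $\gamma(\Gamma_2-\Gamma_1)$, where $\gamma$ is the number of channel uses per source symbol, and this difference can be arbitrarily large. An example in \cite{YLL} shows that uncoded transmission can beat separation. The same authors studied uncoded schemes further in \cite{YLLunc}. Joint source-channel secrecy has also been studied with side information under equivocation \cite{VPS}, and with causal disclosure \cite{SCP}. We know of no published improvement on the outer bound of \cite{YLL}. Three questions thus remain for non-degraded channels: what the region is, when separation is optimal, and how much separation can lose.

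In this paper we prove the following.
\begin{enumerate}
\item For a Gaussian source and \emph{every} discrete memoryless (DM) wiretap channel, separation is exactly optimal when the legitimate user operates at the Shannon limit (Theorem~\ref{thm:limit}).
\item At all other distortions, separation is within half a bit and a factor of two (Corollary~\ref{cor:gauss}). This comes from an explicit formula for the largest list rate over all channels with a given rate-equivocation function (Theorem~\ref{thm:gauss}). The formula gives the whole region when the wiretapper is less noisy than the legitimate user.
\item For finite sources there is a single-letter outer bound in terms of $\Gamma_1$ (Theorem~\ref{thm:outer}). It gives a constant gap for every such source under squared error at the legitimate user, with any distortion measure at the wiretapper.
\item Separation is optimal for all finite sources if and only if $\Gamma_1\equiv\Gamma_2$. Its worst loss per channel use is exactly $\max(\Gamma_2-\Gamma_1)$ (Theorem~\ref{thm:price}).
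\end{enumerate}
We do not obtain an exact formula for every channel at every distortion.

The converse in \cite{YLL} lets the wiretapper reproduce the output of the legitimate user, which costs $\Gamma_2$. Our converses let it reproduce a variable that the \emph{sender} could have generated, so that the bound of \cite{CK} applies. Auxiliary noisy copies of the source go back to Ozarow \cite{Ozarow}. They were used for source broadcast in \cite{RFZ,TDS}, and for half-bit bounds in \cite{Zamir}. To get the sharp bound we follow the wiretapper's estimation error along each path of a Brownian observation, using the pointwise form \cite{VW} of Duncan's theorem \cite{Duncan}. For the result at the Shannon limit we show that an optimal code must be essentially digital. That proof uses a rotation argument of the kind Kindler and O'Donnell \cite{KO} used for Gaussian noise sensitivity. The achievability proofs adapt the random codebook argument of \cite{SC} and the keyed rotation of \cite{YLLunc}.

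Section~II formulates the problem. Sections~III and IV treat finite sources and the Gaussian source, and Section~V concludes. The longer proofs are in the appendices.

\section{Problem Formulation and Preliminaries}

\subsection{Notation and Preliminaries}

Logarithms are natural, so half a bit is $\frac12\log2$. Boldface letters denote whole blocks, and $\KL$ denotes relative entropy. A \emph{$D$-ball} is a Euclidean ball of radius $\sqrt{mD}$ in $\R^m$. For $X\in\R^k$, the conditional entropy power is $\EP(X|V)=e^{2h(X|V)/k}/(2\pi e)$. We use the following known facts.

\begin{property}\label{pr}
\leavevmode
\begin{enumerate}
\item A $D_1$-ball can be covered by $\exp(\frac m2\log^+\frac{D_1}{D_2}+o(m))$ $D_2$-balls \cite{Rogers,VG}.
\item Under $\cN(c,\sigma^2I)$, the part of a $D$-ball outside the $(1-\eta)\sigma^2$-ball around $c$ has probability at most $e^{m\eta/2}(D/\sigma^2)^{m/2}$ (multiply the density by the volume). Under the uniform law on a sphere of radius $\sqrt{m\sigma^2}$, a $D$-ball has probability at most $(D/\sigma^2)^{(m-1)/2}$.
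\item Any law $P$ can be coupled with $Q=\cN(c,\sigma^2I)$ with mean squared distance at most $2\sigma^2\KL(P\|Q)$ \cite{Talagrand}.
\item For an independent standard Gaussian $N$, the function $s\mapsto\EP(X+\sqrt sN|V)$ is concave \cite{Costa}, and its increments are at least those of $s$ (the entropy power inequality). The conditional statements follow from the unconditional ones because the geometric mean is monotone and concave.
\item Let $\bU_t=t\bS+\mathbf B_t$, where $\mathbf B$ is a standard Brownian motion independent of $(\bS,F)$ and $\E\|\bS\|^2<\infty$. Put $\mathbf e_t=\bS-\E[\bS|\bU_t,F]$. The information density of $\bS$ and $\bU_t$ given $F$ equals $\frac12\int_0^t\|\mathbf e_s\|^2ds+\int_0^t\langle\mathbf e_s,d\mathbf B_s\rangle$ \cite{Duncan,VW}.
\end{enumerate}
\end{property}

\subsection{List Secrecy}

The source $\bS=S^m$ is i.i.d. The sender and the legitimate user share a key $K$, independent of $\bS$ and uniform on $\lceil e^{mR_K}\rceil$ values. A stochastic encoder maps $(\bS,K)$ to $\bX$. The legitimate user forms $\hat\bS$ from $(\bY,K)$, and the wiretapper observes $\bZ$.

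A \emph{wiretap channel} is a sequence of kernels from $\bX$ to $(\bY,\bZ)$, indexed by $m$. It is \emph{memoryless} if it consists of $n=\lfloor\gamma m\rfloor$ independent uses of one kernel $P_{YZ|X}$. It is DM if the alphabets of that kernel are also finite. The distortions $d_B$ and $d_E$ of blocks are averages over the symbols.

\begin{defn}[\cite{SC,YLL}]
The tuple $(R_K,R_L,D_B,D_E)$ is achievable if some sequence of codes satisfies the following for every $\delta>0$. First, $\Pb[d_B(\bS,\hat\bS)\le D_B+\delta]\to1$. Second,
\[
\Pb\Big[\min_{\check{\mathbf s}\in\mathcal L_m(\bZ)}d_E(\bS,\check{\mathbf s})\ge D_E-\delta\Big]\to1
\]
for all lists with $\limsup\frac1m\log|\mathcal L_m|\le R_L$. The admissible region $\cR$ is the closure of the set of achievable tuples.
\end{defn}

A \emph{finite source} has finite source and reconstruction alphabets and finite distortion measures. We then take $D_E$ strictly between the least possible distortion and the distortion of the best constant guess. The \emph{Gaussian source} is $\cN(0,1)$, with squared error at both receivers and $D_E\in(0,1)$. We write $R_S(\cdot)$ for the rate-distortion function under $d_E$, and $R_{S|U}(\cdot)$ for its version with $U$ known at both ends.

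\subsection{Known Bounds}

For a DM channel let $C_B=\max I(X;Y)$. For $0\le R\le C_B$ let
\begin{align*}
\Gamma_1(R)&=\max\{I(V;Y|U)-I(V;Z|U):\ U\to V\to X\to YZ,\ I(V;Y)\ge R\},\\
\Gamma_2(R)&=\min_Q\ \max_{P_X:\,I(X;Y)\ge R}I_Q(X;Y|Z).
\end{align*}
Here $Q$ ranges over the kernels with marginals $P_{Y|X}$ and $P_{Z|X}$. The further constraint $I(U;Y)\le I(U;Z)$ imposed in \cite{YLL} does not change $\Gamma_1$. The function $\Gamma_1$ is nonnegative, nonincreasing, concave and continuous. Put
\[
\Gch(R)=\gamma\,\Gamma_1(\min\{R/\gamma,C_B\}).
\]
For a finite source, $\Rsep$ is the set of tuples for which some $P_{\hat S|S}$ satisfies $I(S;\hat S)\le\gamma C_B$, $\E d_B(S,\hat S)\le D_B$ and
\begin{equation}\label{eq:sep}
R_L\le\min\{R_S(D_E),\ R_K+\Gch(I(S;\hat S))+R_{S|\hat S}(D_E)\}.
\end{equation}
By \cite[Thm.~3]{YLL}, $\Rsep\subseteq\cR$, and $\cR$ lies in the region obtained by replacing $\Gamma_1$ with $\Gamma_2$. The same theorem shows that an uncoded scheme achieves the list rate $R_{S|Z^n}(D_E)$ when each source symbol is sent in $n=\gamma$ channel uses.

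\subsection{Two Lemmas}

\begin{defn}
Let $G:[0,\infty)\to[0,\infty)$ be continuous and nonincreasing. A wiretap channel is \emph{$G$-limited} if there are $\epsilon_m\to0$ such that
\[
I(V;\bY|U)-I(V;\bZ|U)\le m\,G\big(\tfrac1mI(V;\bY)\big)+m\epsilon_m
\]
whenever $U\to V\to\bX\to\bY\bZ$ and $I(V;\bY)<\infty$.
\end{defn}

The next lemma is the converse argument of \cite{CK}. It shows that a DM channel is $\Gch$-limited.

\begin{lem}\label{lem:ck}
Let $P_{YZ|X}$ have finite main capacity. Suppose that $I(V;Y|U)-I(V;Z|U)\le\Gamma(I(V;Y))$ whenever $U\to V\to X\to YZ$, where $\Gamma\ge0$ is nonincreasing. Then for $n$ independent uses,
\[
I(V;Y^n|U)-I(V;Z^n|U)\le n\,\Gamma\big(\tfrac1nI(V;Y^n)\big).
\]
\end{lem}
\begin{IEEEproof}
We may assume $I(V;Z^n|U)<\infty$. Put $U_i=(U,Y^{i-1},Z_{i+1}^n)$ and $V_i=(V,U_i)$. Telescoping $I(V;Y^i,Z_{i+1}^n|U)$ over $i$ shows that the left side equals $\sum_i[I(V_i;Y_i|U_i)-I(V_i;Z_i|U_i)]$. Also $I(V;Y^n)\le\sum_iI(V_i;Y_i)$. Adjoin a uniform index $J$ to $U_J$ and $V_J$ and apply the hypothesis.
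\end{IEEEproof}

The second lemma turns a description of the source into a list.

\begin{lem}\label{lem:list}
Consider codes that achieve $(R_K,R_L,D_B,D_E)$. Let $\Omega$ be jointly distributed with $(\bS,\bZ,K)$, and let $\imath$ be the information density of $\bS$ and $\Omega$ given $(\bZ,K)$. Let $\alpha,\beta\ge0$, and let $\mathcal B(\Omega,\bZ,K)$ be a list of at most $e^{m\beta+o(m)}$ reconstructions. Fix $D<D_E$, and let $\mathcal E$ be the event that some entry of $\mathcal B$ is within distortion $D$ of $\bS$. Then $R_L\le R_K+\alpha+\beta$ in each of the following cases:
\begin{enumerate}
\item $\limsup\Pb[\mathcal E,\ \imath\le m\alpha]>0$;
\item $\Pb[\mathcal E]\to1$ and $\liminf\frac1mI(\bS;\Omega|\bZ,K)\le\alpha$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
On seeing $\mathbf z$, the wiretapper draws $\lceil e^{m\alpha}\rceil$ samples from $P_{\Omega|\mathbf z,k}$ for every key value $k$, and outputs the union of their lists. Fix $(\mathbf s,\mathbf z,k)$, and let $p$ be the conditional probability of the event in case 1. The values of $\Omega$ in that event have probability at least $pe^{-m\alpha}$ under $P_{\Omega|\mathbf z,k}$. Hence the list succeeds with probability at least $1-e^{-p}\ge p/2$. Some realization of the samples does as well on average, and this proves case 1. In case 2, $\E\imath^+\le I(\bS;\Omega|\bZ,K)+1$. By Markov's inequality, case 1 then holds for every $\alpha'>\alpha$.
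\end{IEEEproof}

The wiretapper can also ignore $\bZ$ and output a rate-distortion codebook. Hence $R_L\le R_S(D_E)$ always holds.

\section{Finite Sources}

\begin{thm}[Outer Bound]\label{thm:outer}
Consider a finite source and a DM wiretap channel. For every tuple in $\cR$ there is a $P_{\hat S|S}$ with $I(S;\hat S)\le\gamma C_B$ and $\E d_B(S,\hat S)\le D_B$ such that, for every $U\to S\to\hat S$,
\begin{equation}\label{eq:outer}
R_L\le R_K+\Gch(I(U;\hat S))+I(S;U|\hat S)+R_{S|U}(D_E).
\end{equation}
\end{thm}
\begin{IEEEproof}
Take an achievable tuple. Let $P_{S\hat S}$ be a subsequential limit of $\frac1m\sum_iP_{S_i\hat S_i}$, and work along this subsequence. The first two constraints are standard.

Generate $\bU$ from $\bS$ symbol by symbol through $P_{U|S}$. Since $\bU$ is i.i.d. and independent of $K$,
\[
I(\bU;\bY|K)\ge\sum_iI(U_i;\hat S_i)\ge mI(U;\hat S)-o(m).
\]
Apply Lemma~\ref{lem:ck} to $K\to(K,\bU)\to\bX$. As $\Gch(x)-x$ decreases in $x$,
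\begin{equation}\label{eq:chain}
I(\bS;\bU|\bZ,K)=mI(S;U)-I(\bU;\bZ|K)\le m\big[I(S;U|\hat S)+\Gch(I(U;\hat S))\big]+o(m).
\end{equation}
Next generate $\check\bS$ from $(\bS,\bU)$ symbol by symbol through a test channel attaining $R_{S|U}(D_E-2\eta)$. Then $I(\bS;\check\bS|\bU,\bZ,K)\le mR_{S|U}(D_E-2\eta)$, and $d_E(\bS,\check\bS)\le D_E-\eta$ with probability tending to one. Apply Lemma~\ref{lem:list} with $\Omega=(\bU,\check\bS)$ and $\mathcal B=\{\check\bS\}$, and let $\eta\to0$. The bound passes to the closure by compactness and continuity.
\end{IEEEproof}

\begin{rem}
With $U=S$, \eqref{eq:chain} gives $\frac1mH(\bS|\bZ)\le R_K+\Gch(I(S;\hat S))+H(S|\hat S)+o(1)$. This is the value of separation under conventional equivocation, so separation is optimal for that measure over every DM channel (compare \cite{VPS}). The second assertion of \cite[Prop.~3]{YLL} should therefore be amended. In the example given there, both schemes have equivocation $H_2(p)$. The first assertion, on list secrecy, is not affected.
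\end{rem}

\begin{cor}\label{cor:finite}
Let $S$ be a real-valued finite source. Let $d_B$ be squared error, $D_B>0$, and $d_E$ arbitrary. Over every DM wiretap channel and for every $\gamma$,
\[
(R_K,R_L,D_B,D_E)\in\cR\ \Longrightarrow\ \big(R_K,[R_L-\tfrac12\log2]^+,5D_B,D_E\big)\in\Rsep.
\]
\end{cor}
\begin{IEEEproof}
In \eqref{eq:outer} take $U=S+N$ with $N\sim\cN(0,D_B)$. Then $I(S;U|\hat S)\le\frac12\log2$. Draw $\hat S'$ from $P_{\hat S|U}$, so that $S\to U\to\hat S'$. Then $I(S;\hat S')\le I(U;\hat S)\le\gamma C_B$ and $R_{S|U}\le R_{S|\hat S'}$. With $\bar S=\E[S|U]$ we have $\E(S-\bar S)^2\le D_B$, and so
\[
\E(S-\hat S')^2=\E(S-\bar S)^2+\E(\bar S-\hat S)^2\le D_B+4D_B.
\]
Use $\hat S'$ in \eqref{eq:sep}.
\end{IEEEproof}

No such constant exists for arbitrary distortion measures. For given $(R_K,D_B,D_E)$, let $L$ and $L_{\mathrm{sep}}$ be the largest list rates in $\cR$ and $\Rsep$. The following theorem is proved in Appendix~\ref{app:price}.

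\begin{thm}[When Separation Is Optimal]\label{thm:price}
For every DM wiretap channel,
\[
\sup\frac{L-L_{\mathrm{sep}}}{\gamma}=\max_{0\le R\le C_B}[\Gamma_2(R)-\Gamma_1(R)].
\]
The supremum is over all finite sources and all feasible $\gamma,R_K,D_B,D_E$. Hence $\cR=\Rsep$ for all sources if and only if $\Gamma_1\equiv\Gamma_2$. If $|\mathcal X|=2$, this holds if and only if one of $P_{Y|X}$ and $P_{Z|X}$ is a degraded version of the other.
\end{thm}

\section{Gaussian Source}

Now $R_S(D)=\frac12\log^+(1/D)$. For a DM channel, let $\Rsep$ be the set of tuples with $R_S(D_B)\le\gamma C_B$ and
\[
R_L\le\min\Big\{R_S(D_E),\ R_K+\Gch(R_S(D_B))+\tfrac12\log^+\frac{D_B}{D_E}\Big\}.
\]
A Gaussian source over a DM channel is not covered by the statements in \cite{YLL}, so we prove the following in Appendix~\ref{app:sep}.

\begin{prop}\label{prop:sep}
For every DM wiretap channel, $\Rsep\subseteq\cR$.
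\end{prop}

The next theorem is proved in Appendix~\ref{app:limit}.

\begin{thm}[Exact Region at the Shannon Limit]\label{thm:limit}
Consider any DM wiretap channel with $C_B>0$, and let $D_B=e^{-2\gamma C_B}$. Then $(R_K,R_L,D_B,D_E)\in\cR$ if and only if
\[
R_L\le\min\Big\{\tfrac12\log\frac1{D_E},\ R_K+\gamma\Gamma_1(C_B)+\tfrac12\log^+\frac{D_B}{D_E}\Big\}.
\]
\end{thm}

We turn to arbitrary $D_B\in(0,1)$. For $\tau>0$ put
\[
r(\tau)=\tfrac12\log\frac{1+\tau}{1+\tau D_B},\qquad F(\tau)=(1+\tau D_B)\,e^{2G(r(\tau))},
\]
and define
\begin{equation}\label{eq:Lambda}
\Lambda_G=\inf_{\tau>0}\tfrac12\log\max\Big\{F(\tau),\frac{F(\tau)-1}{\tau D_E}\Big\},\qquad L_G=\min\{R_S(D_E),\ R_K+\Lambda_G\}.
\end{equation}
Equivalently, $\Lambda_G$ is the largest $L$ such that
\begin{equation}\label{eq:equiv}
\min\big\{L,\tfrac12\log(1+\tau D_Ee^{2L})\big\}\le G(r(\tau))+\tfrac12\log(1+\tau D_B)\quad\text{for all }\tau>0.
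\end{equation}

\begin{thm}[The Best Bound in Terms of $G$]\label{thm:gauss}
\leavevmode
\begin{enumerate}
\item Over every $G$-limited channel, $(R_K,R_L,D_B,D_E)\in\cR$ implies $R_L\le L_G$.
\item Let $G$ be concave on $[0,R_S(D_B)]$. For every $R_L<L_G$ there is a $G$-limited channel whose region contains $(R_K,R_L,D_B,D_E)$.
\item Let $G$ be as in part 2. For every $R_L<L_G-\frac1{2e}$ and $\epsilon>0$, there is a memoryless $(G+\epsilon)$-limited channel whose region contains $(R_K,R_L,D_B+\epsilon,D_E)$.
\end{enumerate}
\end{thm}

Part 1 is proved in Appendix~\ref{app:conv}, and parts 2 and 3 in Appendix~\ref{app:sharp}. The channels constructed there have continuous alphabets. The constant $\frac1{2e}$ is less than $0.27$ bit.

\begin{cor}\label{cor:gauss}
Consider any DM wiretap channel and any $\gamma$.
\begin{enumerate}
\item If $(R_K,R_L,D_B,D_E)\in\cR$, then for every $\epsilon>0$,
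\[
\big(R_K,\ [R_L-\tfrac12\log(1+1/\epsilon)]^+,\ (1+\epsilon)D_B,\ D_E\big)\in\Rsep.
\]
For $\epsilon=1$ the loss is half a bit and a factor of two.
\item If $\Gch$ is constant on $[0,R_S(D_B)]$, then $L-L_{\mathrm{sep}}\le\frac12\log\big(1+\min\{\frac{D_B}{D_E},\frac{D_E}{D_B}\}\big)$, with no loss in $D_B$.
\item If the wiretapper is less noisy than the legitimate user, that is, if $\Gamma_1\equiv0$, then $\cR=\Rsep$.
\end{enumerate}
\end{cor}
\begin{IEEEproof}
Every tuple in $\cR$ has $R_S(D_B)\le\gamma C_B$. For part 1 take $\tau=1/(\epsilon D_B)$ in \eqref{eq:Lambda}. Then $r(\tau)\ge R_S((1+\epsilon)D_B)$, so
\[
\Lambda_{\Gch}\le\Gch\big(R_S((1+\epsilon)D_B)\big)+\tfrac12\log(1+1/\epsilon)+\tfrac12\log^+(\epsilon D_B/D_E).
\]
For part 2 take $\tau=1/D_E$. For part 3 let $\tau\to0$.
\end{IEEEproof}

Part 3 is closely related to the $\chi^2$ characterization of the less noisy order \cite{MP}.

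\begin{rem}
For each $\epsilon$, the loss in part 1 is the least possible over $G$-limited channels. Fix $L\ge1+\frac12\log(1+1/\epsilon)$, put $R_K=0$ and $D_E=(1+\epsilon)D_B$, and let $D_B\to0$. As a function of $r=r(\tau)$, the quantity $L-\frac12\log(1+\tau D_B)$ equals $L+\frac12\log\frac{1-D_Be^{2r}}{1-D_B}$, which is concave. Let $G$ be its tangent at $\tau=1/(\epsilon D_B)$, continued as a constant beyond $R_S(D_B)$. The slope tends to $-1/\epsilon$, so $G\ge0$ for small $D_B$. By \eqref{eq:equiv}, $\Lambda_G\ge L$, while
\[
G\big(R_S((1+\epsilon)D_B)\big)\to L-\tfrac12\log(1+1/\epsilon).
\]
Now apply Theorem~\ref{thm:gauss}. Over memoryless channels the loss can be reduced by at most $\frac1{2e}$. In particular, no constant gap holds without some loss in $D_B$.
\end{rem}

\begin{example}
Take the channel of \cite[Ex.~1]{YLL}. The main channel is $\mathrm{BEC}(q)$ and the wiretapper's channel is $\mathrm{BSC}(p)$, with $2p<q\le4p(1-p)$. Here $\Gamma_1$ is constant, and $\gamma(\Gamma_2-\Gamma_1)=\gamma q(1-H_2(p/q))$ bits, which grows linearly in $\gamma$. For the Gaussian source, separation loses nothing at the Shannon limit and at most half a bit elsewhere. If the two receivers are exchanged, separation is optimal for the Gaussian source at all distortions. By Theorem~\ref{thm:price} it still fails for some finite source.
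\end{example}

\section{Concluding Remarks}

The two channel functions of \cite{YLL} answer different questions. The function $\Gamma_2$ is exact when the source and its distortion measures are the least favorable to separation. Under squared error, $\Gamma_1$ determines the region up to a constant for every DM channel. For the Gaussian source it does so exactly at the Shannon limit.

Two problems remain open. One is the exact region of a given non-degraded channel away from the Shannon limit. The other is the gap of $\frac1{2e}$ in Theorem~\ref{thm:gauss}. That gap arises because the wiretapper can time-share between the uses of a memoryless channel, and we do not know whether the sender can prevent this.

\appendices

\section{Proof of Theorem \ref{thm:price}}\label{app:price}

The inequality ``$\le$'' follows from \cite[Thm.~3]{YLL}. For the reverse inequality, fix $R$ with $\Gamma_2(R)>0$. The function $I_Q(X;Y|Z)$ is concave in $P_X$ and convex in $Q$, and both range over compact convex sets. By the minimax theorem there is a $P_X$ with $I(X;Y)\ge R$ and $\min_QI_Q(X;Y|Z)=\Gamma_2(R)$. This minimum is the unique information of \cite{BROJA}.

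Let the source symbol be $S=X^k\sim P_X^k$, and put $\gamma=k$ and $R_K=0$. Let both reconstruction alphabets be $\mathcal Y^k$. Let $d_B=d_E=d$, where $d(x^k,y^k)$ is the $\ell_1$ distance between the joint type of $(x^k,y^k)$ and $P_{XY}$. Put $D_B=D_E=D=\E d(X^k,Y^k)+1/k$, which tends to zero as $k\to\infty$.

Let $\check Y^k$ satisfy $\E d(X^k,\check Y^k)\le D$, and let $J$ be a uniform index. The law of $(X_J,\check Y_J)$ is within $D$ of $P_{XY}$, and $(X_J,Z_J)\sim P_{XZ}$. Since the pairs $(X_i,Z_i)$ are i.i.d.,
\[
I(X^k;\check Y^k|Z^k)\ge kI(X_J;\check Y_J|Z_J),\qquad I(X^k;\check Y^k)\ge kI(X_J;\check Y_J).
\]
By compactness, the right sides are at least $k(\Gamma_2(R)-o(1))$ and $k(R-o(1))$. The first bound shows that uncoded transmission gives $L\ge k(\Gamma_2(R)-o(1))$. Every $\hat S$ allowed in \eqref{eq:sep} has $R_{S|\hat S}(D)=0$, so the second bound gives $L_{\mathrm{sep}}\le k(\Gamma_1(R)+o(1))$. Let $k\to\infty$.

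Degraded channels have $\Gamma_1\equiv\Gamma_2$ \cite{YLL}. Conversely, suppose that $|\mathcal X|=2$ and $\Gamma_1(0)=\Gamma_2(0)$, and let $Q$ attain $\Gamma_2(0)$. If $\Gamma_2(0)=0$, then $X\to Z\to Y$ under $Q$. Otherwise let $(V,X)$ attain $\Gamma_1(0)$ with $U$ constant. Then
\[
\Gamma_1(0)=I_Q(X;Y|Z)-I_Q(X;Y|V,Z)-I_Q(V;Z|Y),
\]
so the last two terms vanish. If $P_{X|V=v}$ had full support for some $v$, then $X\to Z\to Y$ under $Q$, contradicting $\Gamma_2(0)>0$. Hence $V$ determines $X$, and $I_Q(X;Z|Y)=0$ for an input of full support. Thus $X\to Y\to Z$ under $Q$.

\section{Proof of Proposition \ref{prop:sep}}\label{app:sep}

In this appendix and in Appendix~\ref{app:sharp}, $\eta'$ denotes a quantity that vanishes with $\eta$.

We establish secrecy as follows. Suppose the posterior of $\bS$ given $\bZ$ dominates a measure $\mu_\bZ$ whose expected mass tends to one. Suppose also that $\E\sup_B\mu_\bZ(B)\le e^{-m\alpha+o(m)}$, where $B$ ranges over $D_E$-balls. By the union bound, every list of rate below $\alpha$ then fails with probability tending to one. If the expectations include a random codebook, some codebook has the same property.

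\begin{lem}\label{lem:spread}
Let $\nu_1,\dots,\nu_M$ be independent random measures on $\{\|s\|^2\le2m\}$. Suppose that every $D$-ball $B$ satisfies $\nu_j(B)\le e^{-m\alpha}$ for all $j$, and $\sum_j\E\nu_j(B)\le e^{-m\alpha}$. Let $D'<D$. Then
\[
\E\sup_{B'}\sum_j\nu_j(B')\le Cm\,e^{-m\alpha},
\]
where $B'$ ranges over $D'$-balls and $C$ depends only on $D$ and $D'$.
\end{lem}
\begin{IEEEproof}
Projecting a center onto $\{\|s\|^2\le2m\}$ moves it closer to every point of that set. It therefore suffices to consider $e^{O(m)}$ $D$-balls centered on a net. For each of them, the variables $\xi_j=e^{m\alpha}\nu_j(B)\in[0,1]$ are independent, and their means sum to at most one. Hence $\E e^{\sum_j\xi_j}\le e^{e-1}$. By Jensen's inequality, the expected maximum of $\sum_j\xi_j$ over the net is $O(m)$.
\end{IEEEproof}

For $D_B\ge1$ nothing need be sent, so let $D_B<D<1$ and put $g=\Gch(R_S(D_B))$. Take $(U,V,X)$ attaining $\Gamma_1(R_S(D_B)/\gamma)$.

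\textbf{Channel code.} Use a random superposition code with cloud rate $[I(U;Y)-\eta]^+$ and satellite rate $[I(V;Y|U)-\eta]^+$, followed by the channel $P_{X|V}$. Let the indices $(M_0,M_1)$ be uniform, and let $N_1$ be the number of satellites. The legitimate user decodes both indices with high probability. Their total rate per source symbol exceeds $R_S(D)$ for small $\eta$. By Bayes' rule,
\[
P(M_1|M_0,\bZ)=\frac{P^n_{Z|V}(\bZ|\mathbf v(M_0,M_1))}{N_1\,P(\bZ|M_0)}.
\]
The event $P(\bZ|M_0)<e^{-n\eta}P^n_{Z|U}(\bZ|\mathbf u(M_0))$ has probability at most $e^{-n\eta}$. By the law of large numbers, $P(M_1|M_0,\bZ)\le e^{-m(g-\eta')}$ with probability tending to one. Fix a channel code with these properties.

\textbf{Source code.} For each value $j$ of $J=(K,M_0,M_1)$, draw $c_j\sim\cN(0,(1-D)I)$ independently. In the ideal model, $J$ is uniform and $\bS\sim\cN(c_J,DI)$. The actual encoder draws $(M_0,M_1)$ from the ideal conditional law given $(\bS,K)$. By the soft covering lemma \cite{Cuff}, the expected total variation distance between the two models tends to zero. We may therefore work in the ideal model. The legitimate user outputs $c_J$ and has distortion $D$.

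\textbf{Secrecy.} Reveal $M_0$ to the wiretapper, and let $z$ denote its observation. Let $\nu_j$ be $P(j|z)\,\cN(c_j,DI)$ restricted to
\[
\{s:\ \|s-c_j\|^2\ge(1-\eta)mD,\ \ (1-\eta)m\le\|s\|^2\le2m\}.
\]
Put $\nu_j=0$ instead if $P(j|z)>e^{-m(R_K+g-\eta')}$. The expected mass of $\sum_j\nu_j$ tends to one. Averaging $\cN(c_j,DI)$ over $c_j$ gives $\cN(0,I)$. By Property~\ref{pr}.2, every $(D_E+\eta)$-ball $B$ satisfies
\[
\nu_j(B)\le e^{-m(R_K+g+\frac12\log^+(D/D_E)-\eta')},\qquad\sum_j\E\nu_j(B)\le e^{-m(R_S(D_E)-\eta')}.
\]
Apply Lemma~\ref{lem:spread} for each $z$. Then let $\eta\to0$ and $D\to D_B$.

\section{Proof of Theorem \ref{thm:limit}}\label{app:limit}

Achievability is Proposition~\ref{prop:sep}. For the converse, take an achievable tuple with $D_B<1$, and put $\delta=\gamma C_B-R_S(D_B)\ge0$. Let $A_j$ be the probability vector $P_{Y|X}(\cdot|X_j)$, and let $\bA=A^n$. Then $(\bS,K)\to\bA\to\bY$. We first show that
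\begin{equation}\label{eq:digital}
\limsup\tfrac1mH(\bA|\bY,K)\le\beta(\delta),
\end{equation}
where $\beta$ depends only on the channel and $\gamma$, and $\beta(\delta)\to0$ as $\delta\to0$.

\emph{Step 1: the posterior is nearly Gaussian.} Let $\mathbf g=\E[\bS|\bY,K]$. Projecting $\hat\bS$ onto the ball of radius $\sqrt{2m}$ makes its normalized error uniformly integrable. Hence
\begin{equation}\label{eq:mmse}
\E\|\bS-\mathbf g\|^2\le mD_B+o(m),
\end{equation}
and $I(\bS;\bY|K)\ge mR_S(D_B)-o(m)$. Also $I(\bS;\bY|K)+I(\bA;\bY|\bS,K)=I(\bA;\bY|K)\le m\gamma C_B$. These give
\begin{gather}
I(\bA;\bY|\bS,K)\le m\delta+o(m),\qquad h(\bS|\bY,K)\ge\tfrac m2\log(2\pi eD_B)-m\delta,\label{eq:tight}\\
\E\,\KL\big(P_{\bS|\bY,K}\,\|\,\cN(\mathbf g,D_BI)\big)\le m\delta+o(m).\nonumber
\end{gather}
By Property~\ref{pr}.3 there is a kernel, depending on $(\bY,K)$, that turns a standard Gaussian vector $\bN$ into a posterior sample $\bS$ with
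\begin{equation}\label{eq:couple}
\E\|\bS-\mathbf g-\sqrt{D_B}\bN\|^2\le2D_Bm\delta+o(m).
\end{equation}

\emph{Step 2: a path of posterior samples.} Fix an integer $l\ge1$ and put $\theta=\pi/(2l)$. Let $\bN$ and $\bN'$ be independent standard Gaussian vectors, independent of $(\bY,K)$. Put $\bN_i=\bN\cos i\theta+\bN'\sin i\theta$ for $0\le i\le l$. Draw $\bS_i$ from $\bN_i$ by the kernel above, and then draw $\bA_i$ from $P_{\bA|\bS,\bY,K}$ at $(\bS_i,\bY,K)$. Use independent randomness for each $i$. Each $(\bS_i,\bA_i,\bY,K)$ has the original law, and $\bA_0$ and $\bA_l$ are independent given $(\bY,K)$.

Let $(\bS,\bA)$ and $(\bS',\bA')$ be neighbors on this path, in either order. By \eqref{eq:couple},
\[
\big(\tfrac1m\E\|\bS'-\bS\|^2\big)^{1/2}\le\sqrt{D_B}\,\big(2\sin(\theta/2)+2\sqrt{2\delta}\big)+o(1).
\]
This bounds $h(\bS'|\bS,\bA,K)\le h(\bS'-\bS)$ by the entropy of a Gaussian vector of that power. By data processing, $I(\bS';\bS,\bA|\bY,K)\le I(\bN_i;\bN_{i+1})=-m\log\sin\theta$. So \eqref{eq:tight} gives
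\[
h(\bS'|\bS,\bA,\bY,K)\ge\tfrac m2\log(2\pi eD_B\sin^2\theta)-m\delta.
\]
Also $I(\bY;\bA'|\bS',\bS,\bA,K)\le I(\bY;\bA'|\bS',K)\le m\delta+o(m)$. Combining these three bounds,
\begin{equation}\label{eq:kappa}
I(\bY;\bS',\bA'|\bS,\bA,K)\le m\kappa+o(m),\qquad\kappa=\log\frac{2\sin(\theta/2)+2\sqrt{2\delta}}{\sin\theta}+2\delta.
\end{equation}
As $\delta\to0$, $\kappa$ tends to $-\log\cos(\theta/2)\le\theta^2/4$.

\emph{Step 3: the channel input is nearly decodable.} Let $p_j$ be the law of $Y_j$ given $(\bS,\bA,\bS',\bA',K)$. Given $(\bS,\bA,K)$, the law of $\bY$ is the product of the $A_j$. By superadditivity of $\KL$ and Pinsker's inequality, the mutual information in \eqref{eq:kappa} is at least $\frac12\sum_j\E\|p_j-A_j\|_1^2$. The same holds with $A_j'$ in place of $A_j$.

Let $c>0$ be the least $\ell_1$ distance between distinct rows of $P_{Y|X}$. Then
\[
c^2\,1\{A_j\ne A_j'\}\le2\|p_j-A_j\|_1^2+2\|p_j-A_j'\|_1^2.
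\]
The expected Hamming distance between neighbors is thus at most $8m\kappa/c^2+o(m)$. By the triangle inequality, that between $\bA_0$ and $\bA_l$ is at most $8ml\kappa/c^2+o(m)$. Now $l\kappa\to0$ if we let $\delta\to0$ and then $l\to\infty$. Since $H(\bA|\bY,K)=H(\bA_0|\bY,K,\bA_l)$, Fano's inequality applied to each coordinate gives \eqref{eq:digital}.

\emph{Step 4: the wiretapper's list.} Apply Lemma~\ref{lem:ck} to $K\to(K,\bA)\to\bX$:
\[
H(\bA|\bZ,K)=H(\bA|\bY,K)+I(\bA;\bY|K)-I(\bA;\bZ|K)\le m\big[\beta(\delta)+\Gch(R_S(D_B))\big]+o(m).
\]
Draw a fresh main-channel output $\tilde\bY$ from $\bA$, and put $\Omega=(\bA,\tilde\bY)$. Then $I(\bS;\Omega|\bZ,K)\le H(\bA|\bZ,K)$. The triple $(\bS,\tilde\bY,K)$ has the law of $(\bS,\bY,K)$. So the legitimate decoder, applied to $(\tilde\bY,K)$, is within distortion $D_B+\eta$ of $\bS$ with probability tending to one. Cover the $(D_B+\eta)$-ball around its output by $(D_E-\eta)$-balls. Lemma~\ref{lem:list} and $\eta\to0$ give
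\[
R_L\le R_K+\Gch(R_S(D_B))+\beta(\delta)+\tfrac12\log^+(D_B/D_E).
\]
A point of $\cR$ at the Shannon limit is a limit of achievable tuples with $\delta\to0$. This completes the proof.

\section{Proof of Part 1 of Theorem \ref{thm:gauss}}\label{app:conv}

The quantity $\Lambda_G\ge0$ is an infimum of continuous functions of $(D_B,D_E)$. It therefore suffices to treat an achievable tuple with $L=R_L-R_K>0$, and to show that $L$ satisfies \eqref{eq:equiv}. Let $\bU_t$ be as in Property~\ref{pr}.5. We bound $I(\bS;\bU_\tau|\bZ,K)$ from both sides.

\emph{Upper bound.} By \eqref{eq:mmse}, $I(\bS;\bU_\tau|\bY,K)\le\frac m2\log(1+\tau D_B)+o(m)$. Hence $I(\bU_\tau;\bY|K)\ge mr(\tau)-o(m)$. Since the channel is $G$-limited,
\begin{align}
I(\bS;\bU_\tau|\bZ,K)&=I(\bS;\bU_\tau|\bY,K)+I(\bU_\tau;\bY|K)-I(\bU_\tau;\bZ|K)\nonumber\\
&\le m\big[\tfrac12\log(1+\tau D_B)+G(r(\tau))\big]+o(m).\label{eq:up}
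\end{align}

\emph{Lower bound.} Define the random processes
\[
\Delta_t=\tfrac1m\big\|\bS-\E[\bS|\bU_t,\bZ,K]\big\|^2,\qquad j_t=\tfrac12\int_0^t\Delta_s\,ds.
\]
Let $\imath_t$ be the information density of $\bS$ and $\bU_t$ given $(\bZ,K)$. By Property~\ref{pr}.5, $\imath_t-mj_t$ has mean zero and variance at most $mt$. Fix $0<L'<L$ and $0<D'<D_E$. We claim that for each $t>0$,
\begin{equation}\label{eq:claim}
\Pb\big[j_t<L',\ \Delta_t\le D'e^{2(L'-j_t)}\big]\to0.
\end{equation}
Suppose not, and take $\eta<(L-L')/2$. Split $[0,L')$ into finitely many intervals of length at most $\eta$. For the left endpoint $\alpha$ of one of them, the event
\[
\{\imath_t\le m(\alpha+2\eta),\ \ \Delta_t\le D'e^{2(L'-\alpha)}\}
\]
has probability that does not tend to zero. Cover the $D'e^{2(L'-\alpha)}$-ball around $\E[\bS|\bU_t,\bZ,K]$ by $e^{m(L'-\alpha)+o(m)}$ $D'$-balls. Lemma~\ref{lem:list} with $\Omega=\bU_t$ gives $R_L\le R_K+L'+2\eta$, a contradiction.

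By Fubini's theorem, the Lebesgue measure of the set of $t\le\tau$ at which the event in \eqref{eq:claim} occurs tends to zero in probability. If $j_\tau<L'$, then at almost every other $t\le\tau$,
\[
\frac d{dt}e^{2j_t}=\Delta_te^{2j_t}>D'e^{2L'}.
\]
Hence $j_\tau\ge\min\{L',\frac12\log(1+\tau D'e^{2L'})\}$, up to a term that vanishes in probability. Take expectations, using $j_\tau\ge0$, and let $L'\to L$ and $D'\to D_E$:
\[
\liminf\tfrac1mI(\bS;\bU_\tau|\bZ,K)\ge\min\big\{L,\tfrac12\log(1+\tau D_Ee^{2L})\big\}.
\]
Together with \eqref{eq:up}, this is \eqref{eq:equiv}.

\section{Proof of Parts 2 and 3 of Theorem \ref{thm:gauss}}\label{app:sharp}

If $\Lambda_G\le\frac12\log^+(D_B/D_E)$, apply Proposition~\ref{prop:sep} to a noiseless channel of large capacity with $Z=Y$. Otherwise choose $L$ with
\[
\tfrac12\log^+(D_B/D_E)<L<\min\{\Lambda_G,R_S(D_E)\},
\]
as close to the right side as we wish. Then $L$ satisfies \eqref{eq:equiv}, and $D_0=D_Ee^{2L}$ lies in $(D_B,1)$. Put $N_B=D_B/(1-D_B)$ and $N_E=D_0/(1-D_0)$, so that $N_E>N_B$.

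\subsection{The Channel}

The input is $X\in\R^k$. Let $\Sigma=\{x:|\,\|x\|^2/k-1|\le k^{-1/4}\}$. The legitimate user receives $Y=X+\cN(0,N_BI)$ if $X\in\Sigma$, and an erasure otherwise.

The output $Z$ consists of $T=X+\cN(0,N_EI)$ and a list of $M=\lceil e^{kL}\rceil$ vectors in uniformly random order. One entry is $X$. The others are drawn independently from $\pi_T=\cN((1-D_0)T,D_0I)$, which is the posterior of a standard Gaussian input given $T$.

We show that, with $\epsilon_k\to0$ and for all $U\to V\to X$,
\begin{equation}\label{eq:limited}
\Delta:=I(V;Y|U)-I(V;Z|U)\le k\,G\big(\tfrac1kI(V;Y)\big)+k\epsilon_k.
\end{equation}
We may assume that $V$ includes $U$ and that $I(V;Z|U)<\infty$. Adjoining a binary function of $(U,X)$ to both $U$ and $V$ lowers $\Delta$ by at most $2\log2$ and does not lower $I(V;Y)$. We do this twice, the first time with $1\{X\in\Sigma\}$. All error terms below are uniform in the law of $(U,V,X)$.

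\emph{Step 1: the entropy of $X$ given $Z$.} Condition on a value of $U$ for which $X\in\Sigma$. Let $q$ be the density of the absolutely continuous part of the law of $X$, with $q=\infty$ on a null set carrying the singular part. Let $q_T$ be the density of $T$. Let $\varphi$ and $\varphi_T$ be the corresponding densities for a standard Gaussian input. The log-density of the posterior of $X$ given $T$, relative to $\pi_T$, is
\[
\ell=\log\frac{q(X)}{\varphi(X)}-\log\frac{q_T(T)}{\varphi_T(T)}.
\]
The gradient of $\log(q_T/\varphi_T)$ at $t$ is $(\E[X|T=t]-(1-D_0)t)/N_E$. By the Gaussian Poincar\'e inequality, $\mathrm{Var}(\ell|X)=O(k)$ wherever $q(X)<\infty$. Put $\bar\ell(X)=\E[\ell|X]$, and let $A=1\{\bar\ell(X)\le\log M\}$.

Given $Z$, the position of $X$ in the list has probabilities proportional to the weights $e^\ell$ of the entries. Each false entry has mean weight at most one. By Jensen's inequality, the expected negative log-probability of the true position given $X$ is at most
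\[
\E[\log(1+Me^{-\ell})|X]\le(\log M-\bar\ell(X))^++O(\sqrt k).
\]
Hence
\begin{equation}\label{eq:A0}
H(X|Z,A=0)=O(\sqrt k),\qquad H(X|Z,A=1)\le\log M-\E[\ell|A=1]+O(\sqrt k).
\end{equation}
For $X\in\Sigma$ we have $\E[-\log\pi_T(X)|X]=\frac k2\log(2\pi eD_0)+O(k^{3/4})$. Therefore
\[
\E[\ell|A=1]=\tfrac k2\log(2\pi eD_0)-h(X|T,A=1)-\zeta+O(k^{3/4}),
\]
where $\zeta=\E[-\log\Pb(A=1|T)\,|\,A=1]$ satisfies $0\le\Pb(A=1)\,\zeta\le\log2$. Since $D_0=D_Ee^{2L}$,
\begin{equation}\label{eq:A1}
H(X|Z,A=1)\le h(X|T,A=1)-\tfrac k2\log(2\pi eD_E)+\zeta+O(k^{3/4}).
\end{equation}
Now adjoin $A$ to $U$ and $V$.

\emph{Step 2: one value of $U$.} All quantities in this step are conditioned on $U=u$. Write $\Delta_u=I(V;Y)-I(V;Z)$. If $X\notin\Sigma$, put $\rho_u=0$; then $\Delta_u\le0$. Otherwise put
\[
\rho_u=\tfrac12\log\frac{1+N_B}{\EP(Y|V)}\le R_S(D_B).
\]
Extend $G$ to negative arguments by the constant $G(0)$, which preserves concavity. We claim that
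\begin{equation}\label{eq:comp}
\Delta_u\le kG(\rho_u)+\zeta\,1\{A=1\}+O(k^{3/4}).
\end{equation}
We use the two bounds
\begin{equation}\label{eq:two}
I(V;Z)\ge I(V;T),\qquad I(V;Z)\ge I(V;X)-H(X|Z).
\end{equation}
If $A=0$, the second bound and \eqref{eq:A0} give $\Delta_u=O(\sqrt k)$ at most, which proves the claim.

If $A=1$, then $X$ has a bounded density, and $h(X|V)$ is finite because $I(V;X)\le I(V;Z)+\log M$. Define $v>0$ by $\EP(X|V)/\EP(Y|V)=v/(v+N_B)$. Since $\EP(Y)\le1+N_B+k^{-1/4}$, Property~\ref{pr}.4 gives
\[
\frac{\EP(Y)}{\EP(T)}\le\frac{1+N_B}{1+N_E}+O(k^{-1/4}),\qquad\EP(Y|V)\ge v+N_B,\qquad\frac{\EP(T|V)}{\EP(Y|V)}\le\frac{v+N_E}{v+N_B}.
\]
The first two inequalities use the entropy power inequality, and the third uses concavity. Now insert these into \eqref{eq:two}, using \eqref{eq:A1} and $h(X|T)=h(X)+\frac k2\log(2\pi eN_E)-h(T)$. Up to the error terms in \eqref{eq:comp},
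\[
\frac{\Delta_u}k\le\frac12\log\left[\frac{1+N_B}{1+N_E}\,\min\Big\{\frac{v+N_E}{v+N_B},\ \frac{N_E\,v}{D_E(v+N_B)}\Big\}\right].
\]
For $v\ge1$ the right side is at most zero. For $v<1$ write $v=1/(1+\tau)$. The right side then equals
\[
\min\big\{\tfrac12\log(1+\tau D_0),\,L\big\}-\tfrac12\log(1+\tau D_B),
\]
which is at most $G(r(\tau))$ by \eqref{eq:equiv}. Also $\rho_u\le\frac12\log\frac{1+N_B}{v+N_B}=r(\tau)$, so $G(r(\tau))\le G(\rho_u)$. This proves \eqref{eq:comp}.

\emph{Step 3: averaging.} The power constraint on $\Sigma$ gives $I(V;Y)\le k\E\rho_U+o(k)\le kR_S(D_B)+o(k)$. Average \eqref{eq:comp} over $U$. The concavity, monotonicity and continuity of $G$ then give \eqref{eq:limited}.

\subsection{The Wiretapper's Posterior}

Let the input be standard Gaussian. Given $T$, the entries of the list are i.i.d. with law $\pi_T$. Given $Z$, the input is uniform on the list. Let $\mu_Z$ be this uniform law restricted to the entries $x\in\Sigma$ with $\|x-(1-D_0)T\|^2\ge(1-\eta)kD_0$. Its expected mass tends to one as $k\to\infty$.

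Apply Lemma~\ref{lem:spread} in dimension $k$, given $T$, with $\nu_j$ the contribution of the $j$th entry. Here $\nu_j(B)\le1/M$, and Property~\ref{pr}.2 bounds $\sum_j\E\nu_j(B)$. Then apply Markov's inequality, and put $\mu_Z=0$ for a set of $Z$ of vanishing probability. For any fixed finite set of values $D$ and for large $k$, we obtain
\begin{equation}\label{eq:ball}
\mu_Z(B)\le e^{-k(L-\frac12\log^+(D/D_E)-\eta')}\quad\text{for every $Z$ and every $D$-ball }B\subset\R^k.
\end{equation}

\subsection{Proof of Part 2}

Use the channel once, with $k=m$. It is $G$-limited by \eqref{eq:limited}. Draw an independent Haar orthogonal matrix $O_\kappa$ for each key value $\kappa$, and send $\bX=O_K^{\mathsf T}\bS$. The legitimate user outputs $(1-D_B)O_K\bY$ and has distortion $D_B$.

The input $\bX$ is standard Gaussian, and it is independent of $K$ and of the matrices. Given $\bZ$, let $\nu_\kappa$ be the image of $\mu_\bZ$ under $O_\kappa$, divided by the number of key values. By \eqref{eq:ball} and Property~\ref{pr}.2, every $(D_E+\eta)$-ball $B$ satisfies
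\[
\nu_\kappa(B)\le e^{-m(R_K+L-\eta')},\qquad\sum_\kappa\E\nu_\kappa(B)\le e^{-m(R_S(D_E)-\eta')}.
\]
By Lemma~\ref{lem:spread}, every list rate below $\min\{R_S(D_E),R_K+L\}$ is achievable. By the choice of $L$, this covers every $R_L<L_G$.

\subsection{Proof of Part 3}

Fix a large $k\ge1/\eta$, and use the channel $n$ times with $m=nk$. Leftover source symbols are negligible. By \eqref{eq:limited} and Lemma~\ref{lem:ck}, this memoryless channel is $(G+\epsilon_k)$-limited. Send $O_K^{\mathsf T}\bS$ as before. The legitimate user estimates erased blocks by zero, and its distortion tends to $D_B$ as $k\to\infty$.

Put $\lambda=1/(2eD_E)$, so that $\frac12\log^+(D/D_E)\le\lambda D$ for all $D$. Use \eqref{eq:ball} for $D=\eta,2\eta,\dots$, until $D$ exceeds $L/\lambda$. Summing over the annuli between these balls gives
\[
\int e^{-\lambda\|x-c\|^2}\mu_Z(dx)\le e^{-kL_1}\quad\text{for all $c$ and $Z$},\qquad L_1=L-\eta'.
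\]
The measure $\mu_Z$ is the posterior restricted to an event $\mathcal G$ determined by $(X,Z)$, and $\Pb[\mathcal G]\ge1-\eta$ for large $k$. Hence, for all $c$,
\[
\E\big[\exp\big(kL_11_{\mathcal G}-\lambda\|X-c\|^2\big)\,\big|\,Z\big]\le2.
\]
With probability tending to one, $\mathcal G$ occurs in at least $(1-2\eta)n$ channel uses and $|\,\|\bX\|^2/m-1|\le\eta$. Restrict the posterior of $\bX$ to this event. The uses are independent, so by Markov's inequality every $(D_E+\eta)$-ball has mass at most
\[
2^n\exp\big(m\lambda(D_E+\eta)-(1-2\eta)mL_1\big)\le e^{-m(L-\frac1{2e}-\eta')}.
\]
The argument for part 2 now applies with $L-\frac1{2e}$ in place of $L$. By the choice of $L$, this covers every $R_L<L_G-\frac1{2e}$.

\end{document}
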